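\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\U{\mathbb{U}}
\def\V{\mathbb{V}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\si{\sigma}
\def\f{\varphi}
\def\th{\theta}
\def\o{\omega}
\def\O{\Omega}
\def\L{\Lambda}
\def\pa{\partial}
\def\ol{\overline}
\def\ul{\underline}

\begin{document}

\title{\bf Pseudo Markovian Viscosity Solutions with Borel Data\\ and the Determinacy of Stochastic Differential Games}
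\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the wellposedness of path dependent Isaacs equations whose terminal data are merely Borel measurable in the final behavior of the non-degenerate part of the state. The horizon may be finite, infinite, or the exit time from an arbitrary open set. The rest of the state may be degenerate, with path dependent Lipschitz coefficients, and the data are uniformly continuous in that part. Under the Isaacs condition, the associated zero sum game with controlled volatility has a value in feedback controls. This is a continuous time counterpart of Martin's theorem on Blackwell games. It applies to every bounded Borel function of the terminal or exit position of a non-degenerate diffusion, to long run average payoffs without any stability condition, and to degenerate path dependent games in weak formulation. Two examples show that the remaining continuity requirements on the payoff cannot be dropped.
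\end{abstract}

\section{Introduction}

The subject of this paper is the path dependent Isaacs equation
\begin{equation}\label{PPDE}
\pa_t u+\sup_{\a\in\U}\inf_{\b\in\V}\Big[\frac12\si\si^\top:\pa^2_{\o\o}u+(b+\si\mu)\cdot\pa_\o u+f\Big]=0,\qquad t<\zeta(\o),
\end{equation}
with a terminal condition $\xi(\o)$ at time $\zeta(\o)$ which may be discontinuous everywhere. Here $\o$ is a continuous path, the derivatives are those of Dupire \cite{Dupire}, and $\zeta$ is the exit time of $(t,\o_t)$ from an open set. Thus $\zeta$ can be a fixed horizon, the exit time from a domain, or $+\infty$. This path dependent PDE (PPDE) describes a zero sum game in which two players control both the drift and the volatility of a diffusion.

For continuous data there is a rich theory. Viscosity solutions of fully nonlinear PPDEs were studied by Ekren, Touzi \& Zhang \cite{ETZ1,ETZ2}. Degenerate equations were treated by Ren, Touzi \& Zhang \cite{RTZ} and by Ekren \& Zhang \cite{EZ}, whose pseudo Markovian solutions are our starting point. Later Zhou \cite{Zhou} and Tang \& Zhou \cite{TZ} obtained comparison principles in the Crandall-Lions sense. Games of strategy against control go back to Fleming \& Souganidis \cite{FS}, see also \cite{BL}, and \cite{EZ,TZ,Zhang} for the path dependent case. The formulation in which both players use feedback controls is more delicate. It was solved by S\^irbu \cite{Sirbu} in the Markovian case, and by Pham \& Zhang \cite{PZ} for non-degenerate, state independent coefficients in dimension at most two. Possama\"i, Touzi \& Zhang \cite{PTZ} obtained a value under restrictions on the coefficients, given uniqueness for the PPDE. In all these theorems on the value the terminal payoff is continuous.

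Continuity of the payoff is not needed in the neighboring theories. If the volatility is not controlled, backward SDEs give a value for measurable payoffs, see Hamad\`ene \& Lepeltier \cite{HL}. If there is only one player, measurable selection applies, see Nutz \& van Handel \cite{NvH} and Possama\"i, Tan \& Zhou \cite{PTanZ}. In discrete time, games with finitely many actions and bounded Borel payoffs have a value by Martin \cite{Martin98}, see also Maitra \& Sudderth \cite{MS}. When two players control the volatility, none of these arguments applies as it stands. The possible laws of the state are not dominated by one measure, so Borel payoffs cannot in general be approximated by continuous ones. Moreover, alternating suprema and infima lead out of the class of functions for which measurable selection is available.

Our goal is to treat this case. We split the state into two blocks. The first is non-degenerate, with a Markovian volatility. The second may be degenerate and path dependent. Roughly speaking, $\xi$ may depend in an arbitrary Borel way on what the first block does as $t\uparrow\zeta$, and it is uniformly continuous in everything else. Theorem \ref{thm-main} states that \eqref{PPDE} has a unique pseudo Markovian viscosity solution, and that this solution is continuous before $\zeta$. Theorem \ref{thm-game} identifies it with the lower value of the feedback game, and shows that the game has a value under the Isaacs condition. In particular the value exists, in any dimension, for:
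\begin{enumerate}
\item[(a)] every bounded Borel function of the terminal position of a non-degenerate diffusion, or of its exit time and position from an arbitrary open set;
\item[(b)] tail payoffs of a non-degenerate diffusion, such as pathwise long run averages, without the stability conditions used for ergodic games since Borkar \& Ghosh \cite{BG};
\item[(c)] uniformly continuous payoffs of degenerate diffusions with path dependent Lipschitz coefficients. For such dynamics \cite[Section 7]{EZ} used the strong formulation, because the feedback formulation gives no direct regularity estimate.
\end{enumerate}
We are not aware of earlier results in this generality. Some restriction on $\xi$ is unavoidable: we show that the value can fail to exist for a Borel function of the terminal position in the degenerate case, and for a Borel function of the whole path in the non-degenerate case.

As in \cite{EZ}, our semi-solutions are obtained by pasting semi-solutions of path frozen PDEs at hitting times. The main change is that every path now meets infinitely many pieces, which accumulate at $\zeta$, and the terminal condition is attained only along paths. There is then no last piece from which to start a backward induction, and both halves of the theory need a different proof. For comparison, we construct a single continuous path along which both semi-solutions converge and their difference almost does not decrease. For existence, we arrange the frozen PDEs in a tree and replace the backward induction with Borel determinacy \cite{Martin75}, through the auxiliary game of \cite{Martin98}.

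The second difficulty is to return from the tree to the equation, since a Borel payoff tolerates no error in the terminal position. The branch of the tree serves as a guide for the true state, in the sense of Krasovskii \& Subbotin \cite{KS}. In the first block the distance to the guide is erased at each step by an estimate of Ishii-Lions type \cite{IL}, which does not depend on the regularity of the data. In the second block it cannot be erased. There we control its running maximum by a penalty, which plays the role of the smooth gauge function of \cite{Zhou}. Finally, feedback controls are obtained from the semi-solutions by a variant of the Perron argument of S\^irbu \cite{Sirbu}.

Two limitations should be noted. Unlike in \cite{EZ}, our generator does not depend on $u$ itself. We also leave open whether the volatility of the first block may depend on the path.

Section \ref{sect-prelim} contains the assumptions and the PDE tools. Section \ref{sect-def} introduces the solutions and states the wellposedness theorem. Comparison and existence are established in Sections \ref{sect-comparison} and \ref{sect-existence}. Section \ref{sect-game} deals with the game, and Section \ref{sect-appl} with applications and counterexamples. Two technical lemmas are proved in the Appendix.

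\section{Preliminaries}\label{sect-prelim}

\subsection{The canonical setting}

Let $d=d_1+d_2\ge1$, where $d_1$ or $d_2$ may vanish. We write $x=(x^{(1)},x^{(2)})\in\R^{d_1}\times\R^{d_2}$ for the two blocks of $x\in\R^d$, and we split the rows of a matrix in the same way. Put $E:=\{x\in\R^d:x^{(1)}=0\}$. We denote by $B(x,r)$ the open ball, and we equip matrices with the scalar product $\g:\g':={\rm tr}(\g^\top\g')$ and its norm.

The space $\O:=C([0,\infty);\R^d)$ carries the locally uniform topology and the raw canonical filtration. We set $\|\o\|_t:=\sup_{s\le t}|\o_s|$. Fix a relatively open set $D\subset[0,\infty)\times\R^d$ which is invariant under translations of $x$ by elements of $E$, and define
\[
\zeta(\o):=\inf\{t\ge0:(t,\o_t)\notin D\}\in[0,\infty],\qquad \L:=\{(t,\o):0\le t<\zeta(\o)\}.
\]
No regularity of $D$ is assumed. On $\L$ we use the pseudometric
\[
{\bf d}\big((t,\o),(t',\o')\big):=|t-t'|+\sup_{s\ge0}|\o_{s\wedge t}-\o'_{s\wedge t'}|.
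\]
For compact $K\subset D$, let $\L_K$ be the set of $(t,\o)$ such that $(s,\o_s)\in K$ for all $s\le t$.

\subsection{The generator}

The coefficients $\si\in\R^{d\times d_0}$ and $b\in\R^d$ are functions of $(t,\o,x,\a,\b)\in[0,\infty)\times\O\times\R^d\times\U\times\V$. The coefficients $\mu\in\R^{d_0}$ and $f\in\R$ are functions of $(t,\o,\a,\b)$. In \eqref{PPDE} they are evaluated at $x=\o_t$. We write
\begin{equation}\label{h}
h(t,\o,x,z,\g,\a,\b):=\frac12\si\si^\top:\g+(b+\si\mu)\cdot z+f,\qquad G:=\sup_{\a\in\U}\inf_{\b\in\V}h.
\end{equation}

\begin{assum}\label{assum-G}
(i) $\U,\V$ are compact metric spaces. The coefficients are bounded and jointly continuous, and depend on $\o$ only through $\o_{\cdot\wedge t}$. Moreover, $\si$ and $b$ are uniformly Lipschitz continuous in $x$ and do not depend on $x^{(2)}$.

(ii) $\si^{(1)}$ and $b^{(1)}$ do not depend on $\o$, and $\si^{(1)}$ has rank $d_1$ whenever $(t,x)\in D$.

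(iii) There are a nondecreasing modulus of continuity $\rho$ and a bounded, continuous, integrable function $k(t)\ge\exp(-t)$ such that $|f(t,\cdot)|\le k(t)$ and
\begin{align*}
|\si(t,\o,\cdot)-\si(t,\o',\cdot)|+|b(t,\o,\cdot)-b(t,\o',\cdot)|&\le k(t)\|\o-\o'\|_t,\\
|\mu(t,\o,\cdot)-\mu(t,\o',\cdot)|^2+|f(t,\o,\cdot)-f(t,\o',\cdot)|&\le k(t)\rho(\|\o-\o'\|_t).
\end{align*}
\end{assum}

The current value of the second block enters the coefficients through $\o$, and $\mu$ provides a path dependent drift in the first block. If $D\subset[0,T)\times\R^d$, we may cut off the coefficients after $T$. Then (iii) only asks for Lipschitz, respectively uniform, continuity in $\o$. Throughout the paper,
\[
\kappa(t):=\int_t^\infty k(s)\,ds.
\]

\subsection{The terminal condition}

\begin{assum}\label{assum-xi}
$\xi:\O\to\R$ is bounded and Borel measurable. For every $\e>0$ there are a continuous function $\d:D\to(0,\infty)$, independent of $x^{(2)}$, and a constant $\d_0>0$, such that $|\xi(\o)-\xi(\tilde\o)|\le\e$ whenever $\zeta(\o)=\zeta(\tilde\o)$ and
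\begin{equation}\label{tolerance}
|\o^{(1)}_t-\tilde\o^{(1)}_t|\le\d(t,\o_t),\qquad|\o^{(2)}_t-\tilde\o^{(2)}_t|\le\d_0\qquad\mbox{for all }t<\zeta(\o).
\end{equation}
\end{assum}

The point is that $\d$ may vanish arbitrarily fast at the boundary of $D$ and at infinity.

\begin{eg}\label{eg-xi}
(i) Let $\xi=g(\zeta,\o^{(1)}_\zeta){\bf 1}_{\{\zeta<\infty\}}$, where $g$ is any bounded Borel function. Take $\d=1\wedge{\rm dist}(\cdot,D^c)$, with the complement taken in $[0,\infty)\times\R^d$. Then \eqref{tolerance} forces $\o^{(1)}_\zeta=\tilde\o^{(1)}_\zeta$ when $\zeta<\infty$, so Assumption \ref{assum-xi} holds. It still holds if $g$ depends in addition on $\o_{\cdot\wedge\zeta}$, with a modulus of continuity in the uniform norm which is independent of the other variables.

(ii) Let $D=[0,\infty)\times\R^d$. Let $\xi$ be bounded and Borel, and unchanged when $\o^{(1)}$ is perturbed by a function vanishing at infinity and $\o^{(2)}$ by a bounded function. Then Assumption \ref{assum-xi} holds with $\d=\exp(-t)$.
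\end{eg}

\subsection{The path frozen PDEs}

For fixed $\o\in\O$, the \emph{PDE frozen at $\o$} is
\begin{equation}\label{PDE}
\pa_tv+G(t,\o,x,\pa_xv,\pa^2_{xx}v)=0.
\end{equation}
Its semi-solutions are understood in the Crandall-Lions sense, and sub-solutions correspond to the inequality $\ge$. A \emph{cylinder} is a set $Q=[s,s')\times B$ with $B$ open and convex, whose closure $\ol Q$ is a compact subset of $D$. Its parabolic boundary is $\pa Q:=\ol Q\setminus Q$, and equations in $Q$ are required to hold in $(s,s')\times B$. We shall use two standard facts, see \cite[Section 8]{CIL} and \cite{BL}.

\medskip
\noindent{\bf (F1)} Let $v$ and $v'$ be bounded on $\ol Q$. If $v$ is an upper semicontinuous sub-solution and $v'$ is a lower semicontinuous super-solution in $Q$, then $v-v'\le\sup_{\pa Q}(v-v')$ on $\ol Q\cap\{t>s\}$. If both are continuous, this extends to $\ol Q$.

\medskip
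\noindent{\bf (F2)} On a strip $[s,s']\times\R^d$, with bounded Lipschitz data at time $s'$, there is a unique bounded continuous solution. Bounded continuous semi-solutions on the strip satisfy the comparison principle.

\medskip
These facts need no non-degeneracy. They hold for every generator obtained by taking suprema and infima, over compact parameter sets, of affine operators like $h$ whose coefficients are bounded, continuous, and uniformly Lipschitz in $x$.

The non-degeneracy of the first block is used only in the next lemma, whose proof is given in the Appendix. It is essential that $a$ does not depend on the modulus of continuity of $v$ and $v'$.

\begin{lem}\label{lem-IL}
Let Assumption \ref{assum-G} hold. For compact $K\subset D$ and $M,\eta,\Delta>0$, there is $a\in(0,\Delta)$ with the following property. Let $(s,y)\in K$, and let $v,v'$ be continuous solutions of the same frozen PDE on $[s,s+\Delta]\times\R^d$, bounded by $M$, such that
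\begin{equation}\label{shift}
v(t,x)\le v'(t,x+e)\qquad\mbox{for all }(t,x)\mbox{ and all }e\in E\mbox{ with }|e|\le\eta.
\end{equation}
Then $v(t,x)\le v'(t',x')+\eta$ for all $t,t'\in[s,s+a]$ and $x,x'\in\ol B(y,a)$.
\end{lem}

\section{Pseudo Markovian viscosity solutions}\label{sect-def}

\begin{defn}\label{defn-piecewise}
Let $(t_0,\o^0)\in\L$. A piecewise Markovian process $U$ starting from $(t_0,\o^0)$ assigns to every $\o\in\O$ with $\o=\o^0$ on $[0,t_0]$ a sequence of pieces $(Q_n,v_n)_{n\ge0}$. Here $Q_n=[H_n,s_n)\times B_n$ is a cylinder, $v_n\in C(\ol Q_n)$, and:

(i) $H_0=t_0$, $\o_{H_n}\in B_n$, $H_{n+1}=\inf\{t\ge H_n:(t,\o_t)\notin Q_n\}$, and $H_n\uparrow\zeta(\o)$;

(ii) if $\o'=\o$ on $[0,H_n(\o)]$, then $\o'$ and $\o$ have the same pieces of index at most $n$;

(iii) the $v_n$ are bounded, uniformly in $n$ and $\o$.

\noindent We write $U(t,\o):=v_n(t,\o_t)$ for $H_n\le t<H_{n+1}$. We call $U$ a piecewise Markovian sub-solution if, for all such $\o$ and all $n$:

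(iv) for each $s\in[H_n,H_{n+1})$, $v_n$ is a sub-solution in $[s,s_n)\times B_n$ of the PDE frozen at $\o_{\cdot\wedge s}$;

(v) $v_n\le v_{n+1}$ at the point $(H_{n+1},\o_{H_{n+1}})$;

(vi) $\liminf_{t\uparrow\zeta(\o)}U(t,\o)\le\xi(\o)$.

\noindent For a super-solution the inequalities in (iv)--(vi) are reversed, and $\liminf$ becomes $\limsup$.
\end{defn}

\begin{defn}\label{defn-solution}
A function $u:\L\to\R$ is a pseudo Markovian viscosity sub-solution of \eqref{PPDE} with terminal condition $\xi$ if, for all $(t,\o)\in\L$ and $\e>0$, some piecewise Markovian sub-solution $U$ starting from $(t,\o)$ satisfies $U(t,\o)\ge u(t,\o)-\e$. Super-solutions are defined symmetrically. A solution is a function with both properties.
\end{defn}

\begin{rem}
(i) The definition is modeled on \cite[Section 3]{EZ}. There the hitting times are prescribed, each path meets finitely many of them, and the generator is frozen at an interpolation of the path. Here the domains are free, and the generator is frozen at the path itself. Hence two semi-solutions need not share their hitting times.

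(ii) We require no continuity or measurability of the pieces with respect to the past. Condition (vi) is imposed on every path, so the definition involves no probability measure.
\end{rem}

Our wellposedness result is the following.

\begin{thm}\label{thm-main}
Let Assumptions \ref{assum-G} and \ref{assum-xi} hold. Then PPDE \eqref{PPDE} has a unique pseudo Markovian viscosity solution $u$ with terminal condition $\xi$. Moreover:

(i) $u$ is bounded, and it is uniformly continuous on $\L_K$ for every compact $K\subset D$.

(ii) Let $\f(t,x)$ be smooth. Assume that $u(t,\o)-\f(t,\o_t)$ has a local minimum (resp. maximum) at $(t_0,\o^0)\in\L$ among those $(t,\o)$ with $t\ge t_0$ and $\o=\o^0$ on $[0,t_0]$. Then
\[
\big[\pa_t\f+G(t_0,\o^0,\cdot,\pa_x\f,\pa^2_{xx}\f)\big](t_0,\o^0_{t_0})\le0\quad(\mbox{resp.}\ge0).
\]
\end{thm}

\section{Comparison principle}\label{sect-comparison}

We need the pathwise form of Doob's upcrossing argument, as used by Shafer \& Vovk \cite{SV}.

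\begin{lem}\label{lem-Doob}
There are functions $\vartheta_j:\R^{j+1}\to[0,1]$ such that, for every bounded real sequence $z$, the sums
\[
\Sigma_n(z):=\sum_{j<n}\vartheta_j(z_0,\dots,z_j)(z_{j+1}-z_j)
\]
are at least $-2\sup_j|z_j|$, and $z$ converges if $\sup_n\Sigma_n(z)<\infty$.
\end{lem}

\begin{proof}
Let $(p_i,q_i)_{i\ge1}$ enumerate the rational pairs with $p_i<q_i$. Let $\vartheta^i_j$ equal $1$ from each time at which $z<p_i$ until the next time at which $z>q_i$, and $0$ otherwise. The corresponding sum is at least $(q_i-p_i)N^i_n-2\sup_j|z_j|$, where $N^i_n$ counts the upcrossings completed by time $n$. If $z$ diverges, then $N^i_n\to\infty$ for some $i$. So $\vartheta_j:=\sum_i2^{-i}\vartheta^i_j$ has the required properties.
\end{proof}

The next theorem uses no non-degeneracy and no property of $\xi$.

\begin{thm}\label{thm-comparison}
Let Assumption \ref{assum-G} (i) and (iii) hold, and let $\xi:\O\to\R$ be arbitrary. If $U$ and $U'$ are piecewise Markovian sub- and super-solutions starting from $(t_0,\o^0)$, then $U(t_0,\o^0)\le U'(t_0,\o^0)$. Consequently, every pseudo Markovian viscosity sub-solution lies below every pseudo Markovian viscosity super-solution.
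\end{thm}

\begin{proof}
Let $\f^1,\dots,\f^{2d}$ be the functions $\exp(-t)\cos x_i$ and $\exp(-t)\sin x_i$, where $x_i$ runs over the coordinates of $x$. Since $k\ge\exp(-t)$, there is a constant $C_1$ such that, for all values of the arguments,
\[
\sum_l\Big|\pa_t\f^l+\frac12\si\si^\top:\pa^2_{xx}\f^l+(b+\si\mu)\cdot\pa_x\f^l\Big|\le C_1k.
\]
Fix $\eta\in(0,1)$.

\medskip
{\it Step 1.} We extend $\o^0|_{[0,t_0]}$ linearly through points $\th_j=(\tau_j,y_j)\in D$, starting with $\th_0=(t_0,\o^0_{t_0})$. Suppose that $\o$ has been constructed on $[0,\tau_j]$. By Definition \ref{defn-piecewise} (ii), this determines the pieces $(Q,v)$ of $U$ and $(Q',v')$ of $U'$ in force at time $\tau_j$. Let $n_j$ and $n'_j$ be their indices, and put
\[
O_j:=Q\cap Q'\cap\big([\tau_j,\tau_j+r)\times B(y_j,r)\big).
\]
Here $r\in(0,1]$ depends only on the two pieces and their indices. It is chosen so small that $v$ and $v'$ oscillate by at most $1/(1+n_j+n'_j)$ on every set of this form.

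Let $\vartheta,\vartheta',\vartheta^l$ be the $j$-th weights of Lemma \ref{lem-Doob} for the sequences
\begin{equation}\label{sequences}
\big(U(\tau_i,\o)\big)_i,\qquad\big(-U'(\tau_i,\o)\big)_i,\qquad\big(\f^l(\th_i)\big)_i,\quad1\le l\le2d.
\end{equation}
For $c\in(0,1]$ we have $|h(\cdot,cz,c\g,\cdot)-c\,h(\cdot,z,\g,\cdot)|\le(1-c)k$. Hence
\[
w:=(1-\eta\vartheta)v-\eta\sum_l\vartheta^l\f^l-\eta(1+C_1)\kappa,\qquad w':=(1-\eta\vartheta')v'+\eta\kappa
\]
are a sub-solution and a super-solution in the cylinder $O_j$ of the same PDE, namely the one frozen at $\o_{\cdot\wedge\tau_j}$. By (F1) and continuity, there is $\th_{j+1}\in\pa O_j$ with $\tau_{j+1}>\tau_j$ and
\begin{equation}\label{onestep}
(w-w')(\th_{j+1})\ge(w-w')(\th_j)-\eta2^{-j}.
\end{equation}
By convexity, the segment from $\th_j$ to $\th_{j+1}$ stays in $O_j$ before time $\tau_{j+1}$. We extend $\o$ by this segment.

\medskip
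{\it Step 2.} By Definition \ref{defn-piecewise} (v), we have $v(\th_{j+1})\le U(\tau_{j+1},\o)$ and $v'(\th_{j+1})\ge U'(\tau_{j+1},\o)$. Let $Z_n$ be the total of the sums $\Sigma_n$ of the $2d+2$ sequences \eqref{sequences}. Summing \eqref{onestep} gives
\[
(U-U')(\tau_n,\o)-\eta Z_n\ge(U-U')(t_0,\o^0)-\eta\big[2+(2+C_1)\kappa(0)\big].
\]
The sequences \eqref{sequences} are bounded, so each of their sums is bounded from below, uniformly in $\eta$. The last inequality then bounds each of the sums from above. By Lemma \ref{lem-Doob} all the sequences \eqref{sequences} converge. Moreover, with $C$ independent of $\eta$,
\begin{equation}\label{limitgap}
\lim_{n\to\infty}(U-U')(\tau_n,\o)\ge(U-U')(t_0,\o^0)-C\eta.
\end{equation}

\medskip
{\it Step 3.} Let $\tau_\infty:=\lim_j\tau_j$. If $\tau_\infty<\infty$, then each coordinate of $y_j$ converges modulo $2\pi$. As $|y_{j+1}-y_j|\le1$, the sequence $y_j$ itself converges, and we extend $\o$ by its limit after $\tau_\infty$. In both cases $\o\in\O$, and the pieces used in Step 1 are pieces of $\o$.

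We claim that $n_j+n'_j\to\infty$. Otherwise the two pieces, and hence $r$, are eventually constant. Then $\tau_\infty<\infty$, and for all large $j$ we have $\tau_{j+1}-\tau_j=r$ or $|y_{j+1}-y_j|=r$. This contradicts the convergence of $\th_j$.

Definition \ref{defn-piecewise} (i) now gives $\tau_\infty=\zeta(\o)$. By the choice of $r$, the oscillations of $U(\cdot,\o)$ and $U'(\cdot,\o)$ on $[\tau_j,\tau_{j+1})$ tend to $0$. Thus both have limits as $t\uparrow\zeta(\o)$, and (vi) yields $\lim U\le\xi(\o)\le\lim U'$. So the left side of \eqref{limitgap} is nonpositive. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Existence}\label{sect-existence}

In this section Assumptions \ref{assum-G} and \ref{assum-xi} are in force. We put
\[
m(t):=\|\xi\|_\infty+2\kappa(t),\qquad M:=\|\xi\|_\infty+3\kappa(0)+1.
\]
Note that $m$ is a super-solution, and $-m$ a sub-solution, of every frozen PDE.

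\subsection{Borel data on a tree}

Consider a rooted tree in which each node $\pi$ has a finite, nonempty set of children. Let $\pi_0$ be the root. For each $\pi$, let $\cE_\pi$ be a real valued map on the real functions of the children of $\pi$. We assume that $\cE_\pi$ is nondecreasing and that $\cE_\pi[c+a]=\cE_\pi[c]+a$ for constants $a$. If $c$ is defined on the whole tree, $\cE_\pi[c]$ refers to its restriction. The next lemma is proved by the method of Martin \cite{Martin98}, see also \cite{MS}.

\begin{lem}\label{lem-Martin}
Let $\Phi$ be a Borel function on the space of infinite branches. Let $(m_\pi)$ be a bounded family with $m_\pi\ge\sup|\Phi|$, $\cE_\pi[m]\le m_\pi$ and $\cE_\pi[-m]\ge-m_\pi$. For every $\e\in(0,1]$ there are functions $\ul c,\ol c$ on the tree, bounded by $\sup_\pi m_\pi+1$, such that
\[
\ul c_\pi\le\cE_\pi[\ul c],\qquad\ol c_\pi\ge\cE_\pi[\ol c],\qquad\ol c_{\pi_0}\le\ul c_{\pi_0}+\e,
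\]
and $\limsup_n\ul c_{\pi_n}\le\Phi\le\limsup_n\ol c_{\pi_n}$ along every branch $(\pi_n)$.
\end{lem}

\begin{proof}
For $c_0\in\R$ consider the following game of perfect information. At the position $(\pi_n,c_n)$, Player I proposes a function $g$ on the children of $\pi_n$. The proposal is \emph{legal} if $g\le m$ and $\cE_{\pi_n}[g]\ge c_n$. Player II then chooses a child $\pi_{n+1}$, and we set $c_{n+1}:=g(\pi_{n+1})$. Player I wins if all his proposals are legal and $\limsup_nc_n\le\Phi((\pi_n)_n)$. The winning set is Borel for the product of the discrete topologies on the moves. Hence one of the players has a winning strategy, by \cite{Martin75}, see \cite[Theorem 20.5]{Kechris}.

If the play has been legal so far and $c_n\le-m_{\pi_n}$, then Player I wins by proposing $-m$ forever. If $c_0>m_{\pi_0}$, he has no legal move. Hence there is $c_0\in[-m_{\pi_0},m_{\pi_0}]$ such that Player I wins from $c_0$ and Player II wins from $c_0+\e/2$.

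A winning strategy of Player I attaches a number $c_\pi\le m_\pi$ to each node, with $c_{\pi_0}=c_0$. We take $\ul c:=c\vee(-m)$, which has the required properties.

Now fix a winning strategy of Player II, and let $\e_n:=\e2^{-n-2}$. We define by induction the \emph{active} nodes. To each of them we attach a legal finite play, consistent with this strategy and ending at a position $(\pi,c^*_\pi)$. The root is active, with $c^*_{\pi_0}=c_0+\e/2$. Let $\pi$ be active, of depth $n$. For a child $\pi'$, let $J(\pi')$ be the set of the values $g(\pi')$, where $g$ runs over the legal proposals to which Player II answers $\pi'$. As the strategy is winning, $J(\pi')\subset(-m_{\pi'},m_{\pi'}]$. If $J(\pi')\ne\emptyset$, we declare $\pi'$ active, and we prolong the play by such a proposal $g$ with
\[
c^*_{\pi'}:=g(\pi')<\inf J(\pi')+\e_n.
\]
Otherwise $\pi'$ and all its descendants are inactive, and we put $c^*:=m$ there.

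At an active node $\pi$ the proposal $g=c^*-\e_n$ is not legal. Indeed, if it were, the answer $\pi'$ would be active and would satisfy both $g(\pi')\in J(\pi')$ and $g(\pi')<\inf J(\pi')$. Since $g\le m$, it follows that $\cE_\pi[c^*]\le c^*_\pi+\e_n$. This also holds at inactive nodes. A branch of active nodes corresponds to a legal play won by Player II, so $\limsup_nc^*_{\pi_n}>\Phi$ on it. On any other branch, $c^*=m\ge\Phi$ eventually. Therefore $\ol c_\pi:=c^*_\pi+2\e_n$, for $\pi$ of depth $n$, is as required.
\end{proof}

\subsection{A tree of frozen PDEs}

Fix $0<\e\le1/(4M)$. Choose $\d(\cdot)$ and $\d_0\in(0,1]$ such that $\rho(\d_0)\le\e^2$ and Assumption \ref{assum-xi} holds for this $\e$ with $2\d_0$ in place of $\d_0$. Let $C_0$ be a large constant, which depends only on the bounds in Assumption \ref{assum-G} and will be fixed in Lemma \ref{lem-local}.

The error $e\in E$ in the second block will be penalized by
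\[
P_n(t,R,e):=64M\d_0^{-2}\exp\big(C_0\kappa(t)+2^{1-n}\big)\,p(R,e),\qquad p(R,e):=R^2+\frac{|e|^4}{R^2},
\]
where $R>0$ stands for the running maximum of the error. One checks directly that
\begin{equation}\label{p}
p\ge2|e|^2,\qquad p(R\vee|e|,e)\le p(R,e),\qquad R|\pa_ep|\le4p,\qquad R^2|\pa^2_{ee}p|\le Cp.
\end{equation}
Choose $0<R_0\le\e\wedge(\d_0/8)$ with $P_0(0,R_0,0)\le\e$, and put $\eta_n:=2^{-n-2}R_0$. The second and third inequalities of \eqref{p} give
\begin{equation}\label{Pstep}
P_{n+1}(t,R\vee|e'|,e')\le P_n(t,R,e)\qquad\mbox{if }R\ge R_0\mbox{ and }|e'-e|\le\eta_n.
\end{equation}

For $\th=(t,x)\in D$, let $r(\th)$ be the largest number $r=2^{-j}\le R_0$ such that $[t,t+r]\times\ol B(x,r)$ is contained in $D$ and $\d\ge2r$ on this set. Define
\[
\Delta(\th):=\e\exp(-t)\,r(\th)^4,\qquad Q(\th):=[t,t+\Delta(\th))\times B(x,r(\th)).
\]
The functions $r$ and $\Delta$ do not depend on $x^{(2)}$, and they are bounded away from $0$ on compact subsets of $D$.

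\medskip
\noindent{\it The nodes.} Fix $(t_0,\o^0)\in\L$ and put $x_0:=\o^0_{t_0}$. The nodes of depth $n$ are certain sequences $\pi=(\th_0,\dots,\th_n)$ of points $\th_i=(t_i,x_i)\in D$. Given such a node, put
\[
r_n:=r(\th_n),\qquad t_{n+1}:=t_n+\Delta(\th_n),\qquad K_\pi:=\ol B(x_n,r_n)+\{e\in E:|e|\le1\}.
\]
The set $\{t_{n+1}\}\times K_\pi$ is a compact subset of $D$. Let $\Delta_\pi>0$ be the infimum of $\Delta$ on it. Let $a_\pi$ be given by Lemma \ref{lem-IL} for this set and the constants $M,\eta_{n+1},\Delta_\pi$. We decrease $a_\pi$ so that $a_\pi\le\eta_n$ and $a_\pi^2\le\Delta_\pi$. Choose a finite set $Y_\pi\subset K_\pi$ and a Lipschitz partition of unity $(\chi_y)_{y\in Y_\pi}$ on $\R^d$ such that
\[
x\in K_\pi,\quad\chi_y(x)>0\qquad\Longrightarrow\qquad|x-y|<a_\pi.
\]
The children of $\pi$ are the sequences $(\pi,(t_{n+1},y))$ with $y\in Y_\pi$.

\medskip
\noindent{\it The operators.} Let $\o^\pi$ be the path which equals $\o^0$ on $[0,t_0]$, interpolates $\th_0,\dots,\th_n$ linearly, and is constant after $t_n$. Let $T_\pi g$ be the solution on $[t_n,t_{n+1}]\times\R^d$ of the PDE frozen at $\o^\pi$, with terminal data $g$. For a function $c=(c_y)_{y\in Y_\pi}$ on the children, define
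\[
I_\pi c:=\sum_{y\in Y_\pi}c_y\chi_y,\qquad\cE_\pi[c]:=(T_\pi I_\pi c)(\th_n).
\]
By (F2), these maps and the numbers $m_\pi:=m(t_n)$ satisfy the conditions of Lemma \ref{lem-Martin}.

\medskip
\noindent{\it The payoff.} Consider a branch $(\pi_n)$, and let $t_\infty:=\lim_nt_n$. We associate with it a path $\hat\o\in\O$ in two cases.
\begin{itemize}
\item If $t_\infty=\infty$, then $\hat\o:=\lim_n\o^{\pi_n}$.
\item Suppose that $t_\infty<\infty$, that $x^{(1)}_n$ converges, and that there is $N$ with $|x_n-x_N|\le\d_0$ for all $n\ge N$. Take the smallest such $N$. Then $\hat\o^{(1)}:=\lim_n(\o^{\pi_n})^{(1)}$ and $\hat\o^{(2)}:=(\o^{\pi_N})^{(2)}$.
\end{itemize}
Put $\Phi:=\xi(\hat\o)$ in these cases, and $\Phi:=0$ otherwise. The two cases are Borel sets of branches on which $\hat\o$ is a Borel map. Hence $\Phi$ is Borel.

Let $\ul c$ and $\ol c$ be given by Lemma \ref{lem-Martin}. For $\pi$ of depth $n$ define
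\[
\ul v_\pi:=T_\pi\Big[\max_{e\in E,\,|e|\le\eta_n}(I_\pi\ul c)(\cdot+e)\Big],\qquad
\ol v_\pi:=T_\pi\Big[\min_{e\in E,\,|e|\le\eta_n}(I_\pi\ol c)(\cdot+e)\Big].
\]
These functions, as well as $T_\pi I_\pi\ul c$ and $T_\pi I_\pi\ol c$, are bounded by $m(0)+1+\kappa(0)=M$. The frozen PDE is invariant under translations in $E$. So by (F2), the pairs $(T_\pi I_\pi\ul c,\ul v_\pi)$ and $(\ol v_\pi,T_\pi I_\pi\ol c)$ satisfy \eqref{shift} with $\eta=\eta_n$. We apply Lemma \ref{lem-IL} to these pairs at a child $\pi'=(\pi,\th_{n+1})$ of $\pi$, and obtain
\begin{equation}\label{entry}
\ul v_{\pi'}(t_{n+1},x)\ge\ul c_{\pi'}-\eta_{n+1},\qquad\ol v_{\pi'}(t_{n+1},x)\le\ol c_{\pi'}+\eta_{n+1}\qquad\mbox{if }|x-x_{n+1}|<a_\pi.
\end{equation}

\subsection{The local semi-solutions}

A \emph{label} is a triple $S=(\pi,e,R)$, where $\pi$ is a node, say of depth $n$, $e\in E$, and $R_0\vee|e|\le R\le\d_0/4$. We attach to it the cylinder $Q_S:=Q(t_n,x_n-e)$ and the functions
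\begin{align*}
\psi_S(t,x)&:=2Mr_n^{-4}\big(|x+e-x_n|^2+C_0(t_{n+1}-t)\big)^2,\\
A_S(t,x)&:=\psi_S(t,x)+\e\Big[(2M+2)\kappa(t)+M^2+2+2^{-n}+6M(1+C_0)^2\exp(-t_{n+1})\Big].
\end{align*}
Our pieces are the following continuous functions on $\ol Q_S$:
\begin{equation}\label{w}
\begin{aligned}
\ul w_S(t,x)&:=\Big(\max_{\tilde e\in E}\big[(\ul v_\pi+\e\ul v_\pi^2)(t,x+\tilde e)-P_n(t,R,\tilde e)\big]-A_S(t,x)\Big)\vee(-m(t)),\\
\ol w_S(t,x)&:=\Big(\min_{\tilde e\in E}\big[(\ol v_\pi-\e\ol v_\pi^2)(t,x+\tilde e)+P_n(t,R,\tilde e)\big]+A_S(t,x)\Big)\wedge m(t).
\end{aligned}
\end{equation}
They are bounded by $M$. On the lateral boundary of $Q_S$ we have $\psi_S\ge2M$, and hence $\ul w_S=-m$ and $\ol w_S=m$ there.

The purpose of \eqref{w} is to obtain semi-solutions for all paths close to $\o^\pi$ at once. Let $\nu=(\nu_1,\nu_2,\nu_3,\nu_4)$ range over the elements of $\R^{d\times d_0}\times E\times\R^{d_0}\times\R$ such that $|\nu_i|\le1$ and the columns of $\nu_1$ lie in $E$. Let $h^\nu_S(t,x,z,\g,\a,\b)$ be given by \eqref{h} with the coefficients
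\[
\si+4Rk\nu_1,\qquad b+4Rk\nu_2,\qquad\mu+\e\sqrt k\,\nu_3,\qquad f+\e^2k\nu_4,
\]
where $\si,b,\mu,f$ are evaluated at $\o^\pi$. Put $\ul h_S:=\inf_\nu h^\nu_S$ and $\ol h_S:=\sup_\nu h^\nu_S$. Since $\rho(4R)\le\e^2$, Assumption \ref{assum-G} implies
\begin{equation}\label{sandwich}
\ul h_S(t,\cdot)\le h(t,\o,\cdot)\le\ol h_S(t,\cdot)\qquad\mbox{whenever }\|\o-\o^\pi\|_t\le4R.
\end{equation}

\begin{lem}\label{lem-local}
If $C_0$ is large enough, independently of $\e$ and $S$, then in the viscosity sense in $Q_S$,
\[
\pa_t\ul w_S+\sup_\a\inf_\b\ul h_S(\cdot,\pa_x\ul w_S,\pa^2_{xx}\ul w_S,\a,\b)\ge0\ge\pa_t\ol w_S+\sup_\a\inf_\b\ol h_S(\cdot,\pa_x\ol w_S,\pa^2_{xx}\ol w_S,\a,\b).
\]
\end{lem}

The proof is given in the Appendix.

\subsection{Pasting the pieces}

\begin{prop}\label{prop-paste}
Let $K\subset D$ be compact and $0<\e\le1/(4M)$. There is $a>0$ such that each $(t_0,\o^0)\in\L_K$ admits a number $c$ with the following property. From every $(t_*,\o^*)\in\L$ with $t_*\ge t_0$ and ${\bf d}((t_*,\o^*),(t_0,\o^0))\le a$, there start piecewise Markovian sub- and super-solutions $\ul U$ and $\ol U$, bounded by $M$, such that
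\[
\ul U(t_*,\o^*)\ge c-C\e,\qquad\ol U(t_*,\o^*)\le c+C\e.
\]
The constant $C$ depends only on $M$ and $C_0$.
\end{prop}

\begin{proof}
We use the tree rooted at $(t_0,\o^0)$, and we put $c:=\ul c_{\pi_0}$. Let $a$ be given by Lemma \ref{lem-IL} for $K$ and the constants $M,\eta_0,\inf_K\Delta$. We decrease $a$ so that $a\le R_0$, $a^2<\inf_K\Delta$, and the closed $a$-neighborhood of $K$ in $[0,\infty)\times\R^d$ lies in $D\cap\{\d\ge a\}$. Let $\o=\o^*$ on $[0,t_*]$. We describe the pieces of $\ul U$ along $\o$.

\medskip
{\it Step 1. The rule.} The first piece is $(Q_{S_0}\cap\{t\ge t_*\},\ul w_{S_0})$, where $S_0:=(\pi_0,0,R_0)$. Suppose that the $n$-th piece has the label $S_n=(\pi_n,e_n,R_n)$. Let $H_{n+1}$ be the exit time, and put
\[
x:=\o_{H_{n+1}},\qquad W:=\ul w_{S_n}(H_{n+1},x).
\]

If $W=-m(H_{n+1})$, we \emph{give up}. This means that all later pieces are $(Q(H_j,\o_{H_j}),-m)$, $j\ge n+1$.

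If $W>-m(H_{n+1})$, then the exit point is not on the lateral boundary, so $H_{n+1}=t_{n+1}$. We choose a child $\pi_{n+1}$ of $\pi_n$ and a rational point $e_{n+1}\in E$ such that, with $S_{n+1}:=(\pi_{n+1},e_{n+1},R_n\vee|e_{n+1}|)$,
\begin{equation}\label{rule}
|x+e_{n+1}-x_{n+1}|<a_{\pi_n},\quad|e_{n+1}|<\frac{\d_0}4,\quad W<\ul c_{\pi_{n+1}}-\e,\quad W<\ul w_{S_{n+1}}(t_{n+1},x).
\end{equation}
We take the first such pair in a fixed enumeration, and the next piece is $(Q_{S_{n+1}},\ul w_{S_{n+1}})$. The first inequality ensures that $(t_{n+1},x)\in Q_{S_{n+1}}$. Note that only countably many labels occur, and that they are Borel, non-anticipating functions of $\o$.

\medskip
{\it Step 2. The choice is possible.} The conditions \eqref{rule} are open in $e_{n+1}$, so we may ignore rationality. Let $\tilde e$ attain the maximum in \eqref{w} at $(t_{n+1},x)$, and let $V:=\ul v_{\pi_n}(t_{n+1},x+\tilde e)$. Then
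\begin{equation}\label{W}
-M<W=V+\e V^2-P_n(t_{n+1},R_n,\tilde e)-A_{S_n}(t_{n+1},x)\le V-P_n(t_{n+1},R_n,\tilde e)-2\e.
\end{equation}
Thus $P_n(t_{n+1},R_n,\tilde e)<2M$, and \eqref{p} gives $|\tilde e|<\d_0/8$. By the definition of $\ul v_{\pi_n}$, we have $V=(I_{\pi_n}\ul c)(x+e_{n+1})$ for some $e_{n+1}\in E$ with $|e_{n+1}-\tilde e|\le\eta_n$. In particular $|e_{n+1}|<\d_0/4$ and $x+e_{n+1}\in K_{\pi_n}$. Since $V$ is a convex combination, there is a child $\pi_{n+1}$ with $|x+e_{n+1}-x_{n+1}|<a_{\pi_n}$ and $\ul c_{\pi_{n+1}}\ge V$. Together with \eqref{W}, this proves the first three inequalities of \eqref{rule}.

For the last one we use $e_{n+1}$ as a competitor in the maximum which defines $\ul w_{S_{n+1}}$. By \eqref{entry}, $\ul v_{\pi_{n+1}}(t_{n+1},x+e_{n+1})\ge V-\eta_{n+1}$. The map $y\mapsto y+\e y^2$ is increasing and $2$-Lipschitz on $[-M,M]$. Using also \eqref{Pstep}, we get
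\begin{equation}\label{jump}
\ul w_{S_{n+1}}(t_{n+1},x)-W\ge-2\eta_{n+1}+(A_{S_n}-A_{S_{n+1}})(t_{n+1},x).
\end{equation}
Write $\Delta:=t_{n+2}-t_{n+1}\le1$. Since $|x+e_{n+1}-x_{n+1}|^2\le\Delta$,
\begin{equation}\label{psismall}
\begin{aligned}
\psi_{S_{n+1}}(t_{n+1},x)&\le2M(1+C_0)^2\e\exp(-t_{n+1})\Delta\\
&\le6M(1+C_0)^2\e\big[\exp(-t_{n+1})-\exp(-t_{n+2})\big].
\end{aligned}
\end{equation}
Hence the right side of \eqref{jump} is at least $\e2^{-n-1}-2\eta_{n+1}$, which is positive.

\medskip
{\it Step 3. The equation.} For $t_n\le t\le H_{n+1}$ we have $|\o_t-x_n|\le r_n+|e_n|\le2R_n$. If $S_{n+1}$ is defined, then also $|\o_t-x_{n+1}|\le2r_n+|e_{n+1}|+a_{\pi_n}\le4R_{n+1}$. On $[0,t_0]$ we have $|\o-\o^0|\le a\le R_0$. As $R_n$ is nondecreasing, it follows that
\begin{equation}\label{close}
\sup_{t\ge0}|\o_{t\wedge s}-\o^{\pi_n}_t|\le4R_n\le\d_0\qquad\mbox{for }H_n\le s\le H_{n+1}.
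\end{equation}
By \eqref{sandwich} and Lemma \ref{lem-local}, the labeled pieces satisfy Definition \ref{defn-piecewise} (iv). So do the pieces $-m$. Conditions (ii), (iii) and (v) hold by construction.

\medskip
{\it Step 4. The terminal condition.} We show that $H_n\uparrow\zeta(\o)$ and
\begin{equation}\label{terminal-sub}
\limsup_{n\to\infty}\ul U(H_n-,\o)\le\xi(\o),
\end{equation}
which implies (vi). Suppose first that we give up at some step. Then $H_n\uparrow\zeta(\o)$, because $\o$ is continuous and $r,\Delta$ are locally bounded away from $0$. Also \eqref{terminal-sub} holds, because $-m\le\xi$.

Suppose next that we never give up. Then $(\pi_n)$ is a branch, $H_n=t_n$ for $n\ge1$, and $\o_{t_n}+e_n-x_n\to0$. If $t_\infty<\infty$, then $x^{(1)}_n\to\o^{(1)}_{t_\infty}$ and $\Delta(\th_n)\to0$, which forces $(t_\infty,\o_{t_\infty})\notin D$. In this case the index $N$ in the definition of $\hat\o$ exists, since $|e_n|<\d_0/4$. So $\hat\o$ is always defined, and $\zeta(\o)=t_\infty$.

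On $[t_n,t_{n+1}]$ both $\o^{(1)}$ and $\hat\o^{(1)}$ stay within $r_n$ of $x^{(1)}_n$. Hence $\zeta(\hat\o)=t_\infty$, and on this interval $|\o^{(1)}_t-\hat\o^{(1)}_t|\le2r_n\le\d(t,\o_t)$. On $[0,t_0]$ the bound by $\d(t,\o_t)$ follows from the choice of $a$. Moreover, $|\o^{(2)}-\hat\o^{(2)}|\le2\d_0$ before $t_\infty$, by \eqref{close} and the definition of $N$. Assumption \ref{assum-xi} now gives $|\Phi-\xi(\o)|\le\e$. By the third inequality of \eqref{rule} and Lemma \ref{lem-Martin},
\[
\limsup_n\ul U(t_n-,\o)\le\limsup_n\ul c_{\pi_n}-\e\le\Phi-\e\le\xi(\o).
\]

\medskip
{\it Step 5. Conclusion.} At the point $(t_*,\o^*_{t_*})$, Lemma \ref{lem-IL} gives $\ul v_{\pi_0}\ge c-\eta_0$, and $\psi_{S_0}\le C\e$ as in \eqref{psismall}. We take $\tilde e=0$ in \eqref{w} and recall that $P_0(0,R_0,0)\le\e$. This yields $\ul U(t_*,\o^*)\ge c-C\e$.

The process $\ol U$ is built in the same way from the functions $\ol w_S$. We give up when $W=m(H_{n+1})$, and the last two conditions of \eqref{rule} become $W>\ol c_{\pi_{n+1}}+\e$ and $W>\ol w_{S_{n+1}}(t_{n+1},x)$. Steps 2 and 3 only change signs. In Step 4 we use $\limsup_n\ol c_{\pi_n}\ge\Phi$, and we obtain, along the hitting times of $\ol U$,
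\begin{equation}\label{terminal-super}
\limsup_{n\to\infty}\ol U(H_n-,\o)\ge\xi(\o).
\end{equation}
This implies the terminal condition for super-solutions. Finally, $\ol U(t_*,\o^*)\le\ol c_{\pi_0}+C\e$ and $\ol c_{\pi_0}\le c+\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u(t,\o)$ be the supremum of the initial values of the piecewise Markovian sub-solutions starting from $(t,\o)$. By Theorem \ref{thm-comparison} and Proposition \ref{prop-paste}, it equals the corresponding infimum over super-solutions, and $|u|\le M$. So $u$ is a solution. It is the only one by Theorem \ref{thm-comparison}. In Proposition \ref{prop-paste}, both $u(t_0,\o^0)$ and $u(t_*,\o^*)$ are within $C\e$ of $c$. This proves (i).

For (ii), consider a minimum, which we normalize to be $0$, and put $x_0:=\o^0_{t_0}$. Suppose that the inequality fails. Then, for small $r\le1$, the function
\[
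v_0:=\f-|x-x_0|^4-(t-t_0)^2+r^4/2
\]
satisfies Definition \ref{defn-piecewise} (iv) in $[t_0,t_0+r)\times B(x_0,r)$. Along each path we have $v_0\le u-r^4/2$ at the exit time from this cylinder. By Proposition \ref{prop-paste}, we can therefore continue from the exit time with a sub-solution which is bounded by $M$ and whose initial value is at least that of $v_0$. The result is a piecewise Markovian sub-solution with initial value $u(t_0,\o^0)+r^4/2$, which is impossible. The case of a maximum is symmetric.
\end{proof}

\section{The zero sum game in weak formulation}\label{sect-game}

We start the game at $(0,x_0)\in D$, and we write $u(0,x_0)$ for the value of $u$ there. A \emph{play} consists of a filtered probability space carrying a $d_0$-dimensional Brownian motion $W$, progressively measurable controls $\a,\b$ with values in $\U,\V$, and a continuous adapted process $X$ such that, with $\zeta=\zeta(X)$,
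\begin{equation}\label{SDE}
X_t=x_0+\int_0^{t\wedge\zeta}(b+\si\mu)(s,X,X_s,\a_s,\b_s)\,ds+\int_0^{t\wedge\zeta}\si(s,X,X_s,\a_s,\b_s)\,dW_s.
\end{equation}
Its payoff, which $\a$ maximizes and $\b$ minimizes, is
\[
J:=\E\Big[\xi(X)+\int_0^\zeta f(s,X,\a_s,\b_s)\,ds\Big].
\]

A \emph{feedback} of the maximizer is a process on $\{\o\in\O:\o_0=x_0\}$ of the form $\sum_j\a_j{\bf 1}_{[\tau_j,\tau_{j+1})}$. Here $0=\tau_0<\tau_1<\cdots$ are stopping times which increase to $\zeta$ on every path, and $\a_j$ is $\U$-valued and $\cF_{\tau_j}$-measurable. Feedbacks of the minimizer are defined likewise. Thus the players observe only the state.

Each pair of feedbacks generates a play, which is unique in law. Indeed, for $\mu=0$ one solves a Lipschitz SDE between consecutive switching times. As the coefficients are bounded, $X$ extends continuously to any finite accumulation point of these times, which must therefore be $\zeta$. The term $\mu$ is then added by Girsanov's theorem on each finite horizon. We denote the payoff by $J(\a,\b)$ and define, over feedbacks,
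\[
\ul V:=\sup_\a\inf_\b J(\a,\b),\qquad\ol V:=\inf_\b\sup_\a J(\a,\b).
\]

Let $\mathcal R$ be the set of Borel maps $\U\to\V$ with finite range. A \emph{reactive feedback} $\lambda$ of the minimizer is defined like a feedback, but with values in a countable subset of $\mathcal R$. It prescribes the control $\b_t=\lambda_t(X)(\a_t)$.

\begin{thm}\label{thm-game}
Let Assumptions \ref{assum-G} and \ref{assum-xi} hold, and let $\e>0$.

(i) There is a feedback $\a^\e$ such that $J\ge u(0,x_0)-\e$ in every play with $\a=\a^\e(X)$.

(ii) There is a reactive feedback such that $J\le u(0,x_0)+\e$ in every play in which the minimizer follows it. Consequently, $\ul V=u(0,x_0)$.

(iii) Assume the Isaacs condition
\begin{equation}\label{Isaacs}
\sup_{\a\in\U}\inf_{\b\in\V}h=\inf_{\b\in\V}\sup_{\a\in\U}h.
\end{equation}
Then $\ul V=\ol V=u(0,x_0)$. Each player has a feedback which is $\e$-optimal against all progressively measurable controls of the opponent.
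\end{thm}

We first treat a single piece. Let $\ul U$ be the process of Proposition \ref{prop-paste} with $t_*=t_0=0$ and initial point $x_0$, and let $S_n$ and $H_n$ be its labels and hitting times along $X$. We abbreviate $f_s:=f(s,X,\a_s,\b_s)$, and we write $(\mathcal G_t)$ for the filtration of the play. The proof below combines the Perron method of Ishii \cite{Ishii} with the pasting of elementary strategies in \cite{Sirbu}.

\begin{lem}\label{lem-feedback}
Let $S$ be a label of depth $n$, and let $\eta>0$. There is a feedback rule on $[t_n,H_{n+1})$, with finitely many switches on each path, such that in every play in which the maximizer follows it on $\{S_n=S\}$,
\[
\E\Big[\ul w_S(H_{n+1},X_{H_{n+1}})+\int_{t_n}^{H_{n+1}}f_s\,ds\,\Big|\,\mathcal G_{t_n}\Big]\ge\ul w_S(t_n,X_{t_n})-\eta\qquad\mbox{on }\{S_n=S\}.
\]
The symmetric statement holds for $\ol U$ and $\ol w_S$, with a reactive feedback of the minimizer.
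\end{lem}

\begin{proof}
Write $Q:=Q_S$. For smooth $\f$, put $\mathcal L^\a\f:=\pa_t\f+\inf_\b\ul h_S(\cdot,\pa_x\f,\pa^2_{xx}\f,\a,\b)$. We call $w\in C(\ol Q)$ \emph{tame} if there are $r>0$ and finitely many pairs $(\f_i,\a_i)$, with $\f_i$ smooth and $\a_i\in\U$, such that every $\th\in\ol Q$ has an index $i$ satisfying
\begin{equation}\label{tame}
\f_i(\th)=w(\th),\qquad\f_i\le w\ \mbox{ and }\ \mathcal L^{\a_i}\f_i\ge0\ \mbox{ on }\ol Q\cap B(\th,r).
\end{equation}
For each $i$, the set of such $\th$ is closed. Tame functions are viscosity sub-solutions of $\sup_\a\mathcal L^\a w=0$, and the maximum of two tame functions is tame.

Let $\mathcal T$ be the set of tame functions with $w\le\ul w_S$ on $\pa Q$. It contains $-m$. The function $w^*:=\sup_{w\in\mathcal T}w$ is lower semicontinuous, and it is bounded by (F1). Since $\mathcal T$ is stable under maxima, a continuous function which is strictly below $w^*$ on a compact set is strictly below some element of $\mathcal T$ on that set.

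\medskip
{\it Step 1.} We show that $w^*$ is a super-solution. Otherwise some smooth $\f$ touches $w^*$ strictly from below at an interior point $\th$, and for some $\a$ we have $\mathcal L^\a\f>0$ on a ball $\ol B(\th,3r)$ in the interior of $Q$. There are then $c>0$ and $w\in\mathcal T$ with $\f+c<w$ on $\ol B(\th,3r)\setminus B(\th,r)$. The function which equals $w\vee(\f+c)$ on $B(\th,3r)$ and $w$ elsewhere belongs to $\mathcal T$. It exceeds $w^*$ at $\th$, a contradiction.

\medskip
{\it Step 2.} On the lateral boundary we have $w^*\ge-m=\ul w_S$. Let $(t_{n+1},y)\in\ol Q$ and $c>0$. If first $N$ and then $N'$ are chosen large, the function
\[
\ul w_S(t_{n+1},y)-c-N|x-y|^2-N'(t_{n+1}-t)
\]
belongs to $\mathcal T$. Hence $w^*\ge\ul w_S$ on $\pa Q$. By Lemma \ref{lem-local} and (F1), $w^*\ge\ul w_S$ on $\ol Q\cap\{t>t_n\}$.

\medskip
{\it Step 3.} The function $\ul w_S$ is uniformly continuous and the coefficients are bounded. So we can choose $s\in(t_n,t_{n+1})$ such that, in every play, the conditional expectation of $\ul w_S(t,X_t)+\int_{t_n}^tf$ decreases by at most $\eta/2$ between $t_n$ and $s\wedge H_{n+1}$. By Step 2 there is $w\in\mathcal T$ with $w\ge\ul w_S-\eta/2$ on $\ol Q\cap\{t\ge s\}$.

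The rule is as follows. Use a fixed control until time $s$. From then on, select the first index $i$ which satisfies \eqref{tame} at the current point $\th$, keep the control $\a_i$ until $(t,X_t)$ leaves $Q\cap B(\th,r/2)$, and repeat. On a continuous path this produces finitely many switches before $H_{n+1}$.

By It\^o's formula, \eqref{sandwich} and \eqref{close}, the process $\f_i(t,X_t)+\int f$ is a submartingale between two switches, whatever $\b$ is. We have $\f_i=w$ at the first of the two switches and $\f_i\le w$ at the second. So $w(t,X_t)+\int f$ is a bounded submartingale along the switching times. We conclude by dominated convergence, since $w\le\ul w_S$ on $\pa Q$.

\medskip
For $\ol w_S$, the compactness of $\U$ and $\V$ gives
\[
\sup_\a\inf_\b\ol h_S(\cdot,\a,\b)=\inf_{\lambda\in\mathcal R}\sup_\a\ol h_S(\cdot,\a,\lambda(\a)).
\]
The same proof then applies, with the inequalities reversed and with maps $\lambda_i\in\mathcal R$ in place of the $\a_i$.
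\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-game}]
It suffices to obtain errors of size $C\e$ for small $\e$.

(i) On $\{S_n=S\}$ the maximizer uses the rule of Lemma \ref{lem-feedback} with $\eta=\e2^{-n}$. After giving up he uses a fixed control. There are countably many labels and $H_n\uparrow\zeta$, so this defines a feedback. In a play in which he follows it, put
\[
Y_0:=\ul U(0,X),\qquad Y_n:=\ul U(H_n-,X)+\int_0^{H_n}f_s\,ds+\e\sum_{j<n}2^{-j},\quad n\ge1.
\]
This is a bounded submartingale for $(\mathcal G_{H_n})$. Before giving up, this follows from Lemma \ref{lem-feedback} and Definition \ref{defn-piecewise} (v). Afterwards it holds because $-m(t)+\int_0^tf$ is nondecreasing. Hence $Y_n$ converges almost surely, and by \eqref{terminal-sub} the limit is at most $\xi(X)+\int_0^\zeta f+2\e$. Therefore
\[
J+2\e\ge Y_0\ge u(0,x_0)-C\e.
\]

(ii) The same construction with $\ol U$ gives a reactive feedback $\lambda$ under which
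\[
\ol U(H_n-,X)+\int_0^{H_n}f_s\,ds-\e\sum_{j<n}2^{-j}
\]
is a bounded supermartingale. It converges almost surely, so the upper limit in \eqref{terminal-super} is almost surely a limit. Hence $J\le u(0,x_0)+C\e$. If $\a$ is a feedback, then so is $\b_t:=\lambda_t(\a_t)$. Together with (i), this shows that $\ul V=u(0,x_0)$.

(iii) Exchange the players and replace $(\xi,f)$ by $(-\xi,-f)$. By \eqref{Isaacs} the new generator is $-G(t,\o,x,-z,-\g)$, so the new solution is $-u$. Applying (i) to the new game, we obtain a feedback of the minimizer which guarantees $J\le u(0,x_0)+\e$ in every play. Thus $\ol V\le u(0,x_0)=\ul V\le\ol V$.
\end{proof}

\section{Applications and counterexamples}\label{sect-appl}

\subsection{Three classes of games}

In the following corollaries $\U$ and $\V$ are compact metric spaces. We begin with the Markovian dynamics
\begin{equation}\label{Markov}
dX_t=b(t,X_t,\a_t,\b_t)\,dt+\si(t,X_t,\a_t,\b_t)\,dW_t,
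\end{equation}
where $b$ and $\si$ are bounded, continuous, and uniformly Lipschitz in $x$.

\begin{cor}[Borel terminal and exit payoffs]
Let $D\subset[0,\infty)\times\R^d$ be any relatively open set on which $\si\si^\top$ is positive definite, and assume \eqref{Isaacs}. For every bounded Borel function $g$, the game \eqref{Markov} with payoff $\E[g(\zeta,X_\zeta){\bf 1}_{\{\zeta<\infty\}}]$ has a value. It is equal to $u(0,x_0)$, where $u(t,x)$ is a continuous Crandall-Lions viscosity solution of the Isaacs equation in $D\cap\{t>0\}$.
\end{cor}

\begin{proof}
Take $d_2=0$, and use Example \ref{eg-xi} (i) and Theorem \ref{thm-game}. The semi-solutions starting from $(t,\o)$ involve the past only through $\o_t$. So $u$ is a function of $(t,\o_t)$, and the last claim follows from Theorem \ref{thm-main}.
\end{proof}

\begin{cor}[Long run averages]
Let $\si\si^\top$ be positive definite everywhere. Let $\ell(t,x,\a,\b)$ be bounded, continuous, and uniformly Lipschitz in $x$. Assume that $\sup_\a$ and $\inf_\b$ commute on $\frac12\si\si^\top:\g+b\cdot z+\ell z'$ for all $(t,x,z,\g)$ and all $z'\in\R$. Then the game \eqref{Markov} with payoff
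\[
\E\Big[\liminf_{t\to\infty}\frac1t\int_0^t\ell(s,X_s,\a_s,\b_s)\,ds\Big]
\]
has a value in feedbacks of $X$ and of the accumulated reward. The same holds for every bounded Borel payoff which is unchanged by perturbations of $X$ vanishing at infinity.
\end{cor}

\begin{proof}
Add $\int_0^t\ell\,ds$ to the state as a second block. The lower limit, truncated at $\pm\|\ell\|_\infty$, is covered by Example \ref{eg-xi} (ii). So are the payoffs in the last claim.
\end{proof}

\begin{cor}[Degenerate path dependent games]
Let $\si,b,\mu,f$ be bounded, continuous and non-anticipating functions of $(t,\o,\a,\b)$, $t\in[0,T]$. Assume that, in the uniform norm and uniformly in the other variables, $\si,b$ are Lipschitz continuous in $\o$ and $\mu,f$ are uniformly continuous in $\o$. Let $\xi$ be bounded and uniformly continuous under $\|\cdot\|_T$. Under \eqref{Isaacs}, the feedback game on $[0,T]$ has a value.
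\end{cor}

\begin{proof}
Take $d_1=0$ and $D=[0,T)\times\R^d$ in Theorem \ref{thm-game}.
\end{proof}

\subsection{Two games without a value}

In both examples $d=1$, $D=[0,1)\times\R$, $x_0=0$, $\U=\V=\{-1,1\}$, and $\mu=f=0$. The function $h$ is the sum of a function of $\a$ and a function of $\b$, so \eqref{Isaacs} holds.

\begin{eg}\label{eg-degenerate}
In the degenerate block, the constant $\d_0$ in \eqref{tolerance} cannot be replaced by a function $\d(t,x)$. Let $d_1=0$, $\si=0$, $b=\a+\b$, and $\xi={\bf 1}_{\{\o_1=0\}}$. Against a feedback $\b$ the maximizer plays $\a=-\b$, so $\ol V=1$. Against a feedback $\a$ with first switching time $\tau_1$, the minimizer plays $\b=\a$ before $\tau_1$ and $\b=-\a$ afterwards. Then $|X_1|=2\tau_1>0$, so $\ul V=0$.
\end{eg}

\begin{eg}
In the non-degenerate block, Borel measurability with respect to the whole path is not enough. Let $d_2=0$, $b=0$, and $\si=\sqrt{3+\a+\b}$. Let $\xi$ be the indicator of the set of paths whose quadratic variation along the dyadic partitions of $[0,1]$ equals $3$. In every play $\xi(X)={\bf 1}_{\{\int_0^1(\a_t+\b_t)dt=0\}}$ almost surely. The responses of Example \ref{eg-degenerate} give again $\ul V=0$ and $\ol V=1$.
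\end{eg}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-IL}}

We adapt the method of Ishii \& Lions \cite{IL}. Choose $0<r\le1\wedge\Delta\wedge(\eta/2)$ such that the sets $[s,s+r]\times\ol B(y,r)$, $(s,y)\in K$, lie in a fixed compact subset of $D$. On that set, $\si^{(1)}(\si^{(1)})^\top\ge\lambda I$ for some $\lambda>0$. Put $A:=2M/r^2$. Below, $C$ denotes constants which depend only on $A$ and on the bounds in Assumption \ref{assum-G}.

\medskip
{\it Step 1.} We show that, for $N$ large enough in terms of $A,M,\lambda$ and these bounds,
\begin{equation}\label{Holder}
v(t,x)-v'(t,x')\le N|(x-x')^{(1)}|^{1/2}+A\big(|x-y|^2+|x'-y|^2+t-s\big)
\end{equation}
for $t\in[s,s+r]$ and $x,x'\in\ol B(y,r)$.

Suppose not. Then, for small $c>0$, the left side minus the right side minus $c/(t-s)$ has a positive maximum at some point $(t,x,x')$. By the choice of $A$ this point is interior. Put $z:=(x-x')^{(1)}$. Since $|x-x'|\le\eta$, \eqref{shift} implies $z\ne0$. This already settles the case $d_1=0$. Moreover,
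\begin{equation}\label{zsmall}
N|z|^{1/2}\le2M.
\end{equation}

Let $Z$ be the Hessian of $|\cdot|^{1/2}$ at $z$. By \cite[Theorem 8.3]{CIL} and the viscosity inequalities, there are vectors $p,p'$ with $|p|,|p'|\le N|z|^{-1/2}+2A$ and symmetric matrices $\Gamma,\Gamma'$ such that
\begin{gather}
G(t,\o,x,p,\Gamma)-G(t,\o,x',p',\Gamma')\ge-A,\label{IL1}\\
\Gamma q\cdot q-\Gamma'q'\cdot q'\le NZ(q-q')^{(1)}\cdot(q-q')^{(1)}+(2A+1)(|q|^2+|q'|^2),\quad q,q'\in\R^d.\label{IL2}
\end{gather}
Here $\o$ is the path at which the PDE is frozen.

Fix $(\a,\b)$, and let $\si,\si'$ be the volatilities at $x,x'$. There is a unit vector $w_1\in\R^{d_0}$ such that $(\si'w_1)^{(1)}=l\,z/|z|$ with $\sqrt\lambda\le l\le C$. Complete it to an orthonormal basis $(w_j)$, and put
\[
q_j:=\si w_j,\qquad q'_1:=-\si'w_1,\qquad q'_j:=\si'w_j\ \mbox{ for }j\ge2.
\]
Since $\si$ does not depend on $x^{(2)}$, we have $|\si-\si'|\le C|z|$. Hence $(q_1-q'_1)^{(1)}$ is within $C|z|$ of $2l\,z/|z|$, and $|q_j-q'_j|\le C|z|$ for $j\ge2$. Furthermore, $|Z|\le C|z|^{-3/2}$, and $z$ is an eigenvector of $Z$ with eigenvalue $-\frac14|z|^{-3/2}$. Summing \eqref{IL2} over $j$ yields
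\[
\si\si^\top:\Gamma-\si'(\si')^\top:\Gamma'\le N|z|^{-3/2}(-\lambda+C|z|)+C.
\]
The lower order terms of $h$ are bounded by $C(N|z|^{-1/2}+1)$. These bounds are uniform in $(\a,\b)$, so \eqref{IL1} gives
\[
N|z|^{-3/2}\Big(\frac\lambda2-C|z|\Big)\le C.
\]
For large $N$ this contradicts \eqref{zsmall}.

\medskip
{\it Step 2.} By \eqref{Holder} and Young's inequality there is $A'\ge A$, depending only on $N,A,\eta$, with the following property. For small $a$, $t'\in[s,s+a]$ and $x'\in\ol B(y,a)$,
\[
v(t',x)\le v'(t',x')+\frac\eta2+A'|x-y|^2\qquad\mbox{for all }x\in\ol B(y,r).
\]
The right side is at least $M$ when $|x-y|=r$. After adding $C(1+A')(t'-t)$ it is a classical super-solution in $(t,x)$. By (F1), $v(t,x)\le v'(t',x')+\eta$ for $s\le t\le t'$ and $x\in\ol B(y,a)$, provided that $a$ is small. For $t'\le t$ we argue symmetrically, with a lower barrier for $v'$. \qed

\subsection{Proof of Lemma \ref{lem-local}}

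We treat $\ul w_S$. All the inequalities between generators below hold for each $(\a,\b,\nu)$ separately, so the proof for $\ol w_S$ is the same with the signs reversed. Write $h^\nu:=h^\nu_S$, $P:=P_n(\cdot,R,\cdot)$, and $\nu^\circ:=(0,0,\nu_3,\nu_4)$. We suppress the arguments $(t,x,\a,\b)$. Since $\e,R\le1$, the coefficients of $h^\nu$ are bounded independently of $\e$ and $S$. The constants $C$ below depend on none of $\e$, $S$ and $C_0$.

\medskip
{\it Step 1.} For $|y|\le M$, the number $l:=1+2\e y$ lies in $[\frac12,\frac32]$, and
\begin{align*}
h^{\nu^\circ}(lz,l\g+2\e zz^\top)-l\,h^0(z,\g)&=\e|\si^\top z|^2+l\e\sqrt k\,\nu_3\cdot\si^\top z+(1-l)f+\e^2k\nu_4\\
&\ge-(2M+2)\e k.
\end{align*}
The function $\ul v_\pi$ solves the equation with generator $\sup_\a\inf_\b h^0$. By the increasing change of unknown $y\mapsto y+\e y^2$, the function $V:=\ul v_\pi+\e\ul v_\pi^2-(2M+2)\e\kappa$ satisfies, in the viscosity sense on the strip,
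\begin{equation}\label{Vsub}
\pa_tV+\sup_\a\inf_{\b,\nu}h^{\nu^\circ}(\pa_xV,\pa^2_{xx}V)\ge0.
\end{equation}

\medskip
{\it Step 2.} We claim that $\widehat V(t,x):=\max_{\tilde e\in E}[V(t,x+\tilde e)-P(t,\tilde e)]$ satisfies \eqref{Vsub} with $h^\nu$ in place of $h^{\nu^\circ}$.

Let a smooth $\f$ touch $\widehat V$ from above at $(t,x)$, with $z:=\pa_x\f(t,x)$ and $\Gamma:=\pa^2_{xx}\f(t,x)$. Let $\tilde e$ attain the maximum, and put $y:=x+\tilde e$. For $(t',y',e')$ near $(t,y,\tilde e)$, with $e'\in E$,
\begin{equation}\label{touch}
V(t',y')\le\f(t',y'-e')+P(t',e'),
\end{equation}
with equality at $(t,y,\tilde e)$. Below, $P$ and its derivatives are evaluated at $(t,\tilde e)$. The right side of \eqref{touch} at $(t,y)$ has a local minimum at $e'=\tilde e$. Hence the projection of $z$ on $E$ equals $\pa_eP$, and $\Gamma+\pa^2_{ee}P$ is nonnegative on $E$.

Put $\Theta:=|\pa^2_{ee}P|+P/R^2$. Then $\Gamma+\Theta I$ is positive definite on $E$. So the formula
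\begin{equation}\label{Gammaprime}
\Gamma'q\cdot q:=\min_{q'\in E}\big[\Gamma(q-q')\cdot(q-q')+\Theta|q'|^2\big]
\end{equation}
defines a symmetric matrix $\Gamma'$, and the minimum is attained at $q'=Lq$ for a linear map $L$. Insert $e'=\tilde e+L(y'-y)$ in \eqref{touch}. This gives a test function for $V$ at $(t,y)$, with time derivative $\pa_t\f-C_0kP$, gradient $z$, and Hessian at most $\Gamma'$. The coefficients agree at $x$ and $y$, so \eqref{Vsub} implies
\begin{equation}\label{tested}
\pa_t\f-C_0kP+\sup_\a\inf_{\b,\nu}h^{\nu^\circ}(z,\Gamma')\ge0.
\end{equation}

Now apply \eqref{Gammaprime} to the columns $q$ of $\si$, using as $q'$ the corresponding columns of $-4Rk\nu_1$. We get
\[
\si\si^\top:\Gamma'\le(\si+4Rk\nu_1)(\si+4Rk\nu_1)^\top:\Gamma+16R^2k^2\Theta.
\]
The drifts in $h^\nu$ and $h^{\nu^\circ}$ differ by a vector of $E$ of length at most $CRk$. By \eqref{p} and the boundedness of $k$, it follows that
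\[
h^{\nu^\circ}(z,\Gamma')\le h^\nu(z,\Gamma)+Ck\big(R^2\Theta+R|\pa_eP|\big)\le h^\nu(z,\Gamma)+CkP.
\]
For $C_0\ge C$, the claim now follows from \eqref{tested}.

\medskip
{\it Step 3.} Let $q:=|x+e-x_n|^2+C_0(t_{n+1}-t)$, so that $\psi_S$ is a positive multiple of $q^2$. In $Q_S$ we have $|x+e-x_n|\le1$. Hence
\[
\pa_t(q^2)=-2C_0q,\qquad|\pa_x(q^2)|+|\pa^2_{xx}(q^2)|\le Cq.
\]
For large $C_0$, this gives $\pa_t\psi_S+h^\nu(\pa_x\psi_S,\pa^2_{xx}\psi_S)-h^\nu(0,0)\le0$ for all $(\a,\b,\nu)$. As $h^\nu$ is affine, subtracting $\psi_S$ and a constant from $\widehat V$ preserves the sub-solution property. Finally, $-m$ is a sub-solution because $h^\nu(0,0)\ge-2k$. Thus $\ul w_S$ is the maximum of two sub-solutions, and the lemma follows. \qed

\end{document}
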